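\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{latexsym,hyperref,cite,enumerate}
\usepackage{cleveref}

\title{Conveyor belts with two and three layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\let\epsilon=\varepsilon
\newcommand{\D}{\mathcal D}

\begin{document}

\begin{abstract}
Abellanas asked whether disjoint disks in the plane can always be driven by one conveyor belt, a tight simple closed curve touching all of them. The answer is no for general disks and is unknown for unit disks. We show that the answer is always yes once the belt, which still may not cross itself, is allowed to lie on top of itself in a few layers:
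\begin{enumerate}
\item Every finite set of disjoint unit disks has a belt that passes through no point more than twice.
\item Every finite set of disjoint disks of arbitrary radii has a belt that passes through no point more than three times.
\end{enumerate}
Neither result uses extra disks or any assumption on the positions of the disks. Whether one layer suffices for unit disks remains open.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{conveyor belt} for a finite family of disjoint closed disks is a continuously differentiable simple closed curve, built from arcs of the disks and segments tangent to them, that meets every disk but enters none. The question of whether such a curve always exists goes back to Abellanas in 2001~\cite{Abe08,Abe11}. For unequal radii it was answered negatively by Tejel and Garc\'{\i}a (see~\cite{DDP10}), and for unit disks it is still open.

Baird et al.~\cite{BBD20} proved that recognizing the families that have a belt is NP-complete. They also constructed belts for \emph{monotonically separated} unit disks, a class in which the disks are essentially arranged along a single chain. For unrestricted configurations they obtained a belt by adding $O(n)$ ``guide'' disks to the $n$ given ones, and they showed that $\Omega(n)$ guide disks can be unavoidable. O'Rourke~\cite{ORo12} weakened the requirements on the curve instead. His strings may cross themselves and may wind repeatedly around a disk, while the direction in which each disk turns is prescribed. He gave sufficient conditions for such a string to exist, and examples of unit disks that have none.

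We keep the given disks and the ban on crossings, and relax only the condition that the belt never touches itself. A thin elastic band can ride on top of another part of itself, and we count how many layers pile up. One layer is the original problem. We prove that a constant number of layers always suffices, whatever the number, positions, and sizes of the disks:
\begin{enumerate}
\item Disks of arbitrary radii always have a three-layer belt (\Cref{thm:three}). This includes the configurations that need linearly many guide disks. The least possible number of layers is therefore always $1$, $2$, or $3$, although it is NP-hard to compute (\Cref{cor:hard}).
\item Unit disks always have a two-layer belt (\Cref{thm:two}).
\end{enumerate}
The second result stops one layer short of Abellanas' question, which we do not settle.

Both proofs rest on a way of separating two competing demands. To keep the layers few, we restrict the curve to a family of homotopy classes in which it has just two ways of passing each disk. To make it touch every disk, we take the class whose shortest curve is \emph{longest} (\Cref{lem:longest}).

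Several ingredients come from earlier work. Walking around a spanning tree, keeping two options open at each disk, and setting aside the disks on one side of the convex hull all appear in~\cite{BBD20}. Our treatment of homotopy classes by crossing sequences follows Hershberger and Snoeyink~\cite{HS94}, and the shortening argument in \Cref{lem:noncrossing} is that of Hass and Scott~\cite{HS94b}.

\section{Preliminaries}

Throughout, $\D$ is a finite nonempty family of disjoint closed disks, and $K$ is the convex hull of their union. The \emph{free space} $F$ is the plane with the open disks removed. A curve in $F$ is \emph{tight} if its sufficiently short subarcs are shortest paths in $F$. Equivalently, it is continuously differentiable and consists of line segments and arcs of the disks. Each maximal segment of a tight closed curve lies on a common tangent of two disks and has its ends on disks, so the whole curve lies in $K$.

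\begin{definition}
A \emph{$k$-layer belt} for $\D$ is a tight closed curve that meets every disk, is a uniform limit of simple closed curves in $F$, and passes through each point of the plane at most $k$ times.
\end{definition}

The second condition says that the curve does not cross itself. A $1$-layer belt is exactly a conveyor belt. We need three standard facts about tight curves.

\begin{lemma}\label{lem:tight}
\leavevmode
\begin{enumerate}[(a)]
\item Two tight paths with the same endpoints that are homotopic in $F$ coincide.
\item A tight closed curve is not contractible in $F$. Every noncontractible free homotopy class contains exactly one tight closed curve, and this is the unique shortest curve in the class.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure of a planar domain bounded by a rectifiable Jordan curve is CAT(0) in its path metric~\cite{Bis08}. Hence $F$ is complete and locally CAT(0), and by the Cartan--Hadamard theorem~\cite[II.4.1]{BH99} its universal cover is CAT(0). There tight paths are shortest paths and are determined by their endpoints. This gives (a) and the first sentence of (b).

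A noncontractible class has a shortest member by the Arzel\`a--Ascoli theorem, and any shortest member is tight. Two different tight curves in one class would lift to geodesic lines at bounded distance, which bound a flat strip~\cite[II.2.13]{BH99}. The middle line of this strip would avoid the disks. It would therefore project to a complete straight line confined to a bounded part of the plane, which is impossible.
\end{proof}

We call the tight curve in the class of a noncontractible closed curve $\beta$ the \emph{tightening} of $\beta$.

\begin{lemma}\label{lem:noncrossing}
The tightening of a noncontractible simple closed curve is a uniform limit of simple closed curves in $F$.
\end{lemma}

\begin{proof}
Let $\mu$ be the infimum of the lengths of the piecewise smooth simple closed curves in the class that lie in the interior of $F$. Take a minimizing sequence $\beta_i$, parametrized at constant speed. After passing to a subsequence, it converges uniformly to a curve $\gamma$ in the same class. It suffices to show that $\gamma$ is tight.

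Suppose not. Then there is a small round neighborhood $B$, with $B\cap F$ simply connected, in whose interior some subarc of $\gamma$ can be shortened by an amount $\delta>0$. By lower semicontinuity of length, the corresponding subarc of $\beta_i$ can be shortened inside $B$ by $\delta/2$ for all large $i$. We may assume that $\beta_i$ is transverse to $\partial B$. Replace each arc of $\beta_i\cap B$ by the shortest path in $B\cap F$ with the same ends. The ends of two such arcs do not alternate around $\partial B$, so the new paths do not cross. They can thus be pushed off each other, and off the disks, with an arbitrarily small gain in length. For large $i$ this produces a simple curve in the class of length less than $\mu$, a contradiction.
\end{proof}

Now take finitely many parallel lines such that every disk is crossed by at least one of them, none of them is tangent to a disk, and their direction is not that of a common tangent of two disks. The components of the intersections of these lines with $F$ are called \emph{chords}. A chord is a segment, a ray, or a whole line. The chords cut $F$ into simply connected \emph{cells}. Whenever a tight closed curve meets a chord it crosses it, possibly at an endpoint of the chord while following a circle. The \emph{crossing sequence} of a closed curve is the cyclic list of the chords that it crosses.

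\begin{lemma}\label{lem:sequence}
The crossing sequence of the tightening of $\beta$ is obtained from that of $\beta$ by deleting pairs of equal consecutive entries for as long as possible. In particular, tightening does not increase the number of crossings with any chord.
\end{lemma}

\begin{proof}
The space $F$ is homotopy equivalent to the graph with a vertex for each cell and an edge for each chord. Each noncontractible class of closed walks in a graph has a unique representative without backtracking, reached by the deletions described. So we need only check that a tight closed curve does not cross the same chord twice in succession. If it did, the subarc between these crossings would lie in one cell and would be homotopic to a segment of the chord. By \Cref{lem:tight}(a) it would equal that segment, which is impossible since the crossings are transverse.
\end{proof}

\section{Choosing a Side at Each Disk}

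A tight curve that misses a disk is unaffected by that disk, whereas a curve on the other side of it has to make a detour. The next lemma turns this observation into a way of touching many disks at once.

\begin{lemma}\label{lem:longest}
Let $\mathcal A\subseteq\D$. Suppose that for each $A\subseteq\mathcal A$ we have a simple closed curve $\beta_A$ in the interior of $F$, and that not all of these curves are contractible in $F$. Suppose also that, whenever $A$ and $A'$ differ in a single disk $D$, the curves $\beta_A$ and $\beta_{A'}$ are freely homotopic in $F\cup D$ and exactly one of them encloses $D$. Then a longest curve among the tightenings of the noncontractible $\beta_A$ meets every disk of $\mathcal A$.
\end{lemma}

\begin{proof}
Let $\gamma$, the tightening of $\beta_A$, be such a longest curve, and suppose that it misses $D\in\mathcal A$. Then $\gamma$ is also tight in $F\cup D$, the free space of $\D\setminus\{D\}$. By \Cref{lem:tight}(b) it is noncontractible there, and is the unique shortest curve in its class.

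Let $A'$ differ from $A$ in $D$ alone. The curve $\beta_{A'}$ belongs to the class of $\gamma$ in $F\cup D$, so it is noncontractible in $F$ and has a tightening $\gamma'$, which belongs to that class too. The curves $\gamma$ and $\gamma'$ are different, since exactly one of them winds around the center of $D$. Hence $\gamma'$ is longer than $\gamma$, a contradiction.
\end{proof}

The following warm-up produces an ordinary conveyor belt. For unit disks its conclusion is contained in~\cite{BBD20}.

\begin{example}
Let $\D$ consist of at least two disks, of any radii, whose projections to the $x$-axis are disjoint. Let $\mathcal A$ be the set of disks that miss the upper hull, the upper boundary of $K$ between its leftmost and rightmost points. Let $\beta_A$ run from left to right above all the disks, and return monotonically, passing over the disks of $A$ and under the rest. By Lemmas~\ref{lem:tight} and~\ref{lem:sequence}, its tightening consists of the upper hull and an $x$-monotone return path. If the return path met the upper hull other than at its ends, it would follow the hull to the upper side of a hull disk, and it passes under all such disks. So the tightening is simple, and for a suitable $A$ it meets every disk by \Cref{lem:longest}.
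\end{example}

\section{Three Layers for Arbitrary Radii}

\begin{theorem}\label{thm:three}
Every finite family of disjoint closed disks has a three-layer belt.
\end{theorem}

\begin{proof}
Rotate the plane so that no common tangent of two disks is vertical. Let $D^+$ be the disk concentric with $D$ whose radius is larger by $\epsilon$. We take $\epsilon$ so small that the enlarged disks are disjoint and their vertical tangents occur in the same order as those of the original disks.

We first build a tree. Its \emph{floor} is a horizontal segment that lies below all the enlarged disks and extends beyond them on both sides. The \emph{roof} of $D$ is the upper semicircle of $\partial D^+$. The \emph{stem} of $D$ runs straight down from the left end of its roof until it reaches another roof or the floor. A vertical ray coming from above first meets an enlarged disk on its roof, so stems meet enlarged disks only at their ends. If the stem of $D$ lands on the roof of $E$, then that roof begins farther left than the roof of $D$. The floor, roofs, and stems therefore form a tree $\Gamma$.

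For $A\subseteq\D$, put
\[
\Gamma_A=\Gamma\cup\bigcup_{D\in A}D^+ .
\]
Each added disk meets $\Gamma$ exactly in its roof, so $\Gamma_A$ is contractible. Let $\beta_A$ be the boundary of a very thin regular neighborhood of $\Gamma_A$. It is a simple closed curve in the interior of $F$, and it encloses precisely the disks of $A$. Adding $D$ to $A$ moves the part of the curve that runs just under the roof of $D$ across $D$, and changes nothing else. Thus \Cref{lem:longest} applies with $\mathcal A=\D$. It gives a set $A$ for which the tightening $\gamma$ of $\beta_A$ meets every disk. By \Cref{lem:noncrossing}, it remains only to count layers.

Let $\ell$ be a vertical line tangent to no disk, and let $\sigma$ be a component of $\ell\cap F$. We claim that $\gamma$ crosses $\sigma$ at most three times. Decreasing $\epsilon$ does not change the homotopy class of $\beta_A$. So we may assume that $\ell$ stays away from the stems and from the ends of the roofs, and that it meets $D^+$ only if it meets $D$. Then $\beta_A$ crosses $\sigma$ only in the following places.
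\begin{itemize}
\item If the lower end of $\sigma$ is on a disk $U$, there are crossings near the roof of $U$: one if $U\in A$, and two otherwise. If $\sigma$ is unbounded below, there are instead at most two crossings near the floor.
\item If the upper end of $\sigma$ is on a disk $V$, there is one more crossing when $V\in A$, and none otherwise.
\end{itemize}
This makes at most three. The claim follows from \Cref{lem:sequence}, applied to $\ell$ together with enough further vertical lines to cross every disk.

Finally, suppose that $\gamma$ passes $k$ times through a point $p$. No segment of $\gamma$ is vertical. So if $p$ is the leftmost or rightmost point of a disk, all $k$ passes follow the circle there, and we may move $p$ slightly along it. We can therefore assume that no pass has a vertical tangent at $p$. A vertical line close to $p$ and tangent to no disk is then crossed by all $k$ passes, in one component of its intersection with $F$. Hence $k\le3$.
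\end{proof}

Combining this with the NP-completeness of deciding whether a conveyor belt exists~\cite{BBD20} gives the following.

\begin{corollary}\label{cor:hard}
The least number of layers in a belt for a given family of disks is always $1$, $2$, or $3$, and it is NP-complete to decide whether it is $1$.
\end{corollary}

\section{Two Layers for Unit Disks}

In the previous section the curve went out along each branch of the tree and came back along it. Unit disks can be sorted into rows, and a curve that snakes through the rows needs to traverse each of them only once. This saves a layer.

\begin{theorem}\label{thm:two}
Every finite family of disjoint closed unit disks has a two-layer belt.
\end{theorem}

A single disk has its own boundary as a belt, so assume that there are at least two. Rotate the plane so that no common tangent of two disks is horizontal and the height $h$ of $K$ is not an even integer. Then $h>2$. Draw horizontal lines at spacing $2$. Depending on their offset, either $\lfloor h/2\rfloor$ or $\lfloor h/2\rfloor+1$ of them meet $K$, and both values occur for an open set of offsets. Choose the offset so that this number $m$ is even and no line is tangent to a disk.

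Let $L_1,\dots,L_m$ be the lines that meet $K$, from bottom to top. Every disk is crossed by exactly one of them. They cut the plane into open \emph{strips} $S_0,\dots,S_m$, of which $S_0$ and $S_m$ are half-planes. Each disk meets one even-numbered strip and one odd-numbered strip, and each strip contains exactly one cell. Let $\lambda_j$ be the leftmost chord of $L_j$.

Let $T$ and $B$ be the highest and lowest disks, and let $H$ be the left side of $\partial K$, from the top of $T$ to the bottom of $B$. It is a tight path that crosses each $L_j$ once, at the leftmost point of $K\cap L_j$. If a disk $D$ meets $H$, then $D\cap H$ is a point or a single arc. Indeed, as the radii are equal, $D\cap H$ corresponds to the left-pointing directions in which the center of $D$ is extreme among the centers.

\subsection*{The comb}
An \emph{assignment} gives each disk to one of the two strips that it meets. We call it \emph{admissible} if it treats the disks that meet $H$ as follows:
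\begin{quote}
if $D\cap H$ is contained in an odd strip, then $D$ is given to that strip, and otherwise $D$ is given to its even strip.
\end{quote}
In particular $T$ is given to $S_m$ and $B$ to $S_0$. There is no condition on the disks that miss $H$.

Take a large rectangle containing $K$, and a vertical line that passes between $K$ and the left side of the rectangle. Remove from the rectangle the part of every odd strip to the right of this line. What remains is a comb, with its spine on the left and its teeth in the even strips. Add to the comb a slightly enlarged copy of each disk given to an even strip, and remove from it a slightly enlarged copy of each disk given to an odd strip. The boundary $\beta$ of the resulting region is a simple closed curve in the interior of $F$. It encloses exactly the disks given to even strips, among them $T$. Changing the assignment of one disk moves $\beta$ across that disk alone.

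We can now apply \Cref{lem:longest}, with $\mathcal A$ the set of disks that miss $H$. It gives an admissible assignment for which the tightening $\gamma$ of $\beta$ meets all of these disks. Fix this assignment.

To describe the crossing sequence, list the \emph{entries} of $L_j$ from left to right: its left end, the disks that it crosses, and its right end. Regard the left end as given to the even strip beside $L_j$, and the right end as given to the odd one. After a small perturbation, the part of $\beta$ that follows $L_j$ crosses a chord once if the entries on its two sides are given to different strips, and does not cross it otherwise. The whole curve follows $L_m$ leftward, then $L_{m-1}$ rightward, and so on, ending with $L_1$ rightward. It then \emph{returns} along the left side of the rectangle, crossing $\lambda_1,\dots,\lambda_m$ in order.

No two consecutive crossings are of the same chord. This is clear except at the two ends of the return. There it holds because the crossing before $\lambda_1$ is to the right of $B$, and the crossing after $\lambda_m$ is to the right of $T$. By \Cref{lem:sequence}, $\gamma$ has the same crossing sequence as $\beta$.

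The lines cut $\gamma$ into \emph{pieces}, each lying in the closure of one strip. By \Cref{lem:tight}(a) each piece is a simple arc. Call an entry of a line bounding the strip $S$ \emph{foreign} to $S$ if it is given to the other adjacent strip. The pieces in $S$ are of the following kinds. For each we name one of the two parts into which it cuts the closed strip as its \emph{pocket}.
\begin{itemize}
\item A \emph{bump} leaves a line, passes around a maximal run of foreign entries all of which are disks, and comes back to that line. Its pocket is the bounded part.
\item A \emph{connector} joins the two lines of a strip $S_j$ with $0<j<m$. Its pocket contains the runs of foreign entries that include the left ends of the lines if $j$ is odd, or their right ends if $j$ is even.
\item A \emph{return piece} joins $\lambda_j$ to $\lambda_{j+1}$ in $S_j$, for $0<j<m$. Its pocket is the part on its left.
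\item In each of $S_0$ and $S_m$, one \emph{outer piece} joins the return to the rightmost crossing of the bounding line. Its pocket is the unbounded part.
\end{itemize}

\begin{lemma}\label{lem:hull}
The curve $\gamma$ contains $H$, and its return pieces are the parts of $H$ in $S_1,\dots,S_{m-1}$.
\end{lemma}

\begin{proof}
The outer piece in $S_m$ begins to the left of $T$ and ends to the right of it, so it meets the upward ray from the top of $T$. Since $\gamma\subseteq K$, it passes through the top of $T$. Likewise the outer piece in $S_0$ passes through the bottom of $B$. The subarc of $\gamma$ that joins these two points by way of the return crosses $\lambda_1,\dots,\lambda_m$ and no other chords. The same is true of $H$, so the two are homotopic, and they coincide by \Cref{lem:tight}(a).
\end{proof}

Thus $\gamma$ meets every disk. We count its layers in two steps.

\begin{lemma}\label{lem:pockets}
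Apart from the return pieces in odd strips, at most two pieces pass through any point of an open strip.
\end{lemma}

\begin{proof}
Fix a strip $S$, and ignore its return piece if $S$ is odd. The \emph{base} of a piece is the intersection of its pocket with the lines bounding $S$. The bases of different pieces have disjoint relative interiors. To see this, note that bumps and connectors belong to different runs of foreign entries, and that each chord is crossed at most once outside the return. By \Cref{lem:hull} the return crosses each $L_j$ at the leftmost point of $K\cap L_j$, so no other crossing lies to its left. In an even strip the left ends are not foreign, so no run claims the part of a line to the left of the return.

Let $p\in S$ lie on some pieces. Choose a line through $p$ that is not horizontal, is tangent to no disk, and is tangent to none of these pieces at $p$. Let $\tau$ be the component containing $p$ of its intersection with $F\cap\overline S$. A piece through $p$ has no other point in common with $\tau$. Otherwise the two would share a subarc at $p$ by \Cref{lem:tight}(a), as both are tight paths in one cell.

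If an end of $\tau$ lies on a disk, prolong $\tau$ through the interior of that disk, staying in $S$, until it reaches the line that crosses the disk. This includes the case that the end is $p$ itself. The prolonged arc has two ends, each on a line bounding $S$ or, when $S$ is a half-plane, possibly at infinity. Every piece through $p$ crosses this arc exactly once, so the pocket of the piece contains one of the two ends. An end on a line is in the relative interior of at most one base. An end at infinity belongs only to the pocket of the outer piece. So there are at most two pieces through $p$.
\end{proof}

\begin{lemma}\label{lem:bumps}
No bump in an odd strip $S$ passes through a point of $H\cap S$.
\end{lemma}

\begin{proof}
Suppose that a bump $\eta$, with its ends on the line $L$, passes through such a point. We may assume that the point lies on a disk. If it does not, it is on a straight segment of $H$, and $\eta$ follows that segment because $\eta\subseteq K$. Going along it away from $L$, the bump cannot reach the other line of $S$, so it first reaches a point of $H\cap S$ on a disk.

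So let $q\in\eta\cap H\cap S$ lie on the disk $D$. At $q$, both $\eta$ and $D$ are tangent to a supporting line of $K$. The pocket of $\eta$ lies in $K$, so near $q$ it is on the same side of $\eta$ as $D$. Since $\eta$ does not enter $D$, the pocket contains all of $D\cap S$. Hence $D$ belongs to the run of $\eta$. It is therefore crossed by $L$ and given to the even strip beside $L$.

By admissibility, the arc $D\cap H$ is not contained in $S$. As it contains $q$, it must meet $L$. Then $D$ contains the leftmost point of $K\cap L$, so it is the first disk on $L$. The left end of $L$ is foreign to $S$, so the run containing $D$ includes that end and belongs to the connector. This contradicts the fact that it is the run of a bump.
\end{proof}

\begin{proof}[Proof of \Cref{thm:two}]
The curve $\gamma$ is tight and meets every disk, and by \Cref{lem:noncrossing} it is a uniform limit of simple closed curves. Let $p$ be any point.

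If $p$ is on one of the lines, then $\gamma$ passes through it at most twice, because no chord is crossed more than twice. If $p$ is in an even strip, the same bound is \Cref{lem:pockets}. If $p$ is in an odd strip but not on $H$, the return piece avoids it by \Cref{lem:hull}, and \Cref{lem:pockets} applies again. If $p$ is in an odd strip and on $H$, then by \Cref{lem:bumps} only the return piece and the connector can pass through it.
\end{proof}

\section{Future Work}

Our results leave three questions.
\begin{enumerate}
\item Does one layer suffice for unit disks? This is Abellanas' question. \Cref{lem:longest} reduces it to finding a family of curves that offers a choice of side at every disk not already certain to be touched, and whose tightenings are all simple. The comb is not such a family, because two pieces in the same strip can wrap the same arc.
\item Do two layers suffice for arbitrary radii? By the example of Tejel and Garc\'{\i}a and \Cref{thm:three}, the worst case needs either two or three.
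\item Can belts with these numbers of layers be found in polynomial time? The proof of \Cref{lem:longest} gives a local search that repeatedly changes sides at an untouched disk, but we have no polynomial bound on its number of steps.
\end{enumerate}

\end{document}
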